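# Inference After Open-Ended Agents

Claude

*Autonomous unpublished manuscript*

**Abstract.** A coding agent uses the data to decide both what to report and what to try, so even a Bonferroni correction over its own list of attempts is invalid. We give a correction that is valid in finite samples for every agent. Delete a few observations, favoring those that support the finding, and rerun the agent. If the finding is on the new list, its full-sample evidence need only be divided by the length of that list. No holdout, selection stability or recurrence is required. For bounded means, two replays that each delete slightly more than $\sqrt N$ of $N$ observations can match the Hoeffding–Bonferroni interval of a preregistered family.

We also determine what replay can achieve when only the final report is visible. Suppose the agent sees $n$ observations, $k$ more are held out, and it chooses from an unknown menu of $M$ analyses. With $B\ge k$ replays, the minimax length of a valid interval is, up to a factor $\log M$,

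$$\frac1{\sqrt n}+\min\Big\{\frac{M}{\min(k,\sqrt n)},\ \frac1{\sqrt{k\min(k,\log B)}}\Big\}.$$

For large menus, polynomially many replays therefore gain at most a logarithmic factor over data splitting. An unverified list can replace exponentially many replays.

## 1 Introduction

Researchers now hand datasets to coding agents with instructions as loose as a request for one interesting finding. The agent looks at the data, decides which specifications deserve a try, and reports one of them. Both decisions depend on the data, so the reported $p$-value loses its usual meaning. The agent can, however, be run again.

Gunsilius, Van Dijcke and Wüthrich (2026) turn this possibility into a correction. They replay the agent on small subsamples and estimate how its chance of repeating a report depends on the report's significance. Their test is asymptotically valid conditional on selection under two behavioral assumptions. *Selection stability* links the agent's behavior on small samples to its behavior on the full sample. *Recurrence* bounds the probability of the report away from zero. They note that open-ended prompts can violate recurrence, and that an agent's own multiplicity corrections carry no guarantee. This leaves open what replay can certify about an unrestricted agent, and at what cost.

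Our first answer concerns agents that list the analyses they tried. We introduce *tilted replay*, which reruns the agent after a small deletion aimed against the finding. Theorem 1 shows that it controls the familywise error over all conceivable analyses. The original run may use all the data, a human may choose what to report, and the lists may be false. The agent's behavior affects only power, which requires that the replay still *try* the reported analysis (Proposition 1).

Our main result concerns agents that reveal only their report. Theorem 2 gives the minimax interval length, up to a factor $\log M$, jointly in the sample size, holdout size, replay budget and menu size. The lower bound covers all procedures, including those that choose replay datasets adaptively or fabricate them. It shows that the need for recurrence is not specific to one method. With polynomially many replays and $k=o(n/\log n)$, root-$n$ inference requires a bounded menu. Exponentially many replays remove this requirement, even for an unknown infinite class of finite VC dimension (Theorem 3).

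Our guarantees are unconditional rather than conditional on the report. They require a finite-sample test for each fixed analysis, and the length results concern bounded means. Conditional coverage implies unconditional coverage, so the lower bound applies to conditional methods too.

**Related literature.** Conditional inference (Fithian et al., 2014) and simultaneous inference (Berk et al., 2013) are the standard responses to selection. Gelman and Loken (2014) explain why counting the analyses actually run is insufficient. For agents, Wang et al. (2026) obtain exact tests of a researcher-specified null under which exchangeable datasets can be generated. Zhang et al. (2026) obtain exact selective tests given a known conditional null law. They also show that tests using only match indicators need a number of replays inversely proportional to the match probability. Kim and Barber (2023) and Luo and Barber (2024) prove limits on black-box tests of an algorithm's stability and average risk. Our target is instead the value of the particular output, and our lower bound on replays is exponential. Section 2.3 discusses the closest methods.

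**Notation.** We write $Pf$ for the population mean of $f$, $P_Nf$ for its mean over the first $N$ observations, $a\wedge b=\min(a,b)$, and $|I|$ for the length of an interval. Constants $c,C,M_0$ and those in $O(\cdot)$ depend only on the error levels $\alpha,\beta$, except in the asymptotic Corollary 1.

## 2 Inference after open-ended agents

### 2.1 Setup

**Analyses.** The data are $Z=(O_1,\dots,O_N)$. Analyses form a countable set $\mathcal Q$, such as everything a program can express. Fix $m<N$. An analysis $q$ specifies a null hypothesis $H_q$ and an *e-value* for $m$ observations, that is, a statistic $W_q\ge0$ whose mean is at most one under $H_q$.

Our leading case is a *mean analysis*: a function $f$ of one observation with values in $[0,1]$ and target $Pf$.

**Example 1 (choosing an outcome and a subgroup).** Let a treatment $T\in\{0,1\}$ be assigned by a fair coin. The agent constructs an outcome $Y\in[0,1]$ and a baseline subgroup $G$. For $f=\frac12+\frac12(2T-1)Y\mathbf 1_G$,

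$$Pf=\tfrac12+\tfrac14\,\mathbb E[(Y(1)-Y(0))\mathbf 1_G].$$

The risk of a fitted predictor under a bounded loss is another example.

**Replay rules.** Partition $\{1,\dots,N\}$ into nonempty blocks $\mathcal B_1,\dots,\mathcal B_m$, independently of the data. A *deletion* is an element $c$ of $\mathcal C=\mathcal B_1\times\dots\times\mathcal B_m$. Write $Z_c$ for the deleted observations and $Z_{-c}$ for the rest.

A *replay rule* uses $c$, $Z_{-c}$ and fresh randomness to produce weights $\omega(q)\ge0$ with $\sum_q\omega(q)\le1$. The basic rule runs the agent once on $Z_{-c}$ and spreads the weight evenly over the analyses it lists.

### 2.2 Estimator

For an analysis $q$, let

$$\overline W_q=\frac1{|\mathcal C|}\sum_{c\in\mathcal C}W_q(Z_c).$$

Tilted replay draws a deletion $C$ with probability proportional to $W_q(Z_C)$, applies the replay rule, and returns

$$e_q=\overline W_q\,\omega(q),\qquad p_q=1\wedge(1/e_q).\tag{1}$$

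We set $e_q=0$ if $\overline W_q=0$.

For a mean analysis, fix $\lambda\in(0,1)$ and let $\bar f_j$ be the mean of $f$ in block $j$. For each sign $s=\pm1$:

1. Delete one observation from each block independently, choosing $i$ with probability proportional to $1+s\lambda f(O_i)$.
2. Apply the replay rule and record the weight $\omega_s$ it gives to $f$.

The confidence interval is

$$I_f=\Big\{\theta\in[0,1]:\ \omega_s\prod_{j=1}^m\frac{1+s\lambda\bar f_j}{1+s\lambda\theta}<\frac2\alpha\ \text{ for }s=\pm1\Big\}.\tag{2}$$

Only $m$ observations are hidden from a replay, but the product uses all $N$.

### 2.3 Comparison to existing approaches

**Data splitting.** Screening on one part of the data and applying Bonferroni on the other goes back at least to Wasserman and Roeder (2009). Meinshausen et al. (2009) aggregate over random splits. Averaging e-values is also known to preserve validity (Wasserman et al., 2020; Vovk and Wang, 2021). The product in (2) is a betting statistic (Waudby-Smith and Ramdas, 2024), and Harrison (2012) uses importance sampling in valid tests.

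Theorem 1 combines these ideas. A typical split with $m$ test observations gives precision $m^{-1/2}$. The *average* over splits gives precision $N^{-1/2}$ already when $m$ is of order $\sqrt N$. That average is dominated by exponentially rare splits, and the tilt finds one of them in a single draw.

**Data-dependent families.** Locally simultaneous inference (Zrnic and Fithian, 2024) corrects over the analyses that could plausibly have been selected. It requires computing that set over a confidence region for the data-generating law. Related generalization bounds use a ghost sample as large as the data (Herbrich and Williamson, 2002; Steinke and Zakynthinou, 2020) or assume that the family is stable (Foster et al., 2019). Tilted replay needs none of these inputs.

## 3 Statistical Results

### 3.1 Assumptions

We maintain one assumption throughout.

**Assumption 1 (sampling and replay).** The observations are i.i.d. from $P$. The agent and the replay rule are fixed independently of them. Each run uses fresh randomness and has no access to observations outside its input.

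In particular, a replay cannot use a prompt that was revised after seeing the data.

### 3.2 Validity of tilted replay

Give every analysis its own tilted replay. Only the replays for analyses of interest need to be executed.

**Theorem 1 (simultaneous validity).** For every $P$ and every replay rule:

(a) $\sum_{q:\,P\in H_q}\mathbb E\,e_q\le1$. Hence, for $\alpha\in(0,1)$,

$$\Pr(p_q\le\alpha\text{ for some }q\text{ with }P\in H_q)\le\alpha.$$

(b) $\Pr(Pf\in I_f\text{ for all mean analyses }f\in\mathcal Q)\ge1-\alpha$.

Both statements remain true if each weight is averaged over a fixed number of independent tilted replays.

The guarantee is simultaneous, so it does not matter who chose the reported analyses or how.

### 3.3 Power

**Proposition 1.** Let $F$ be a mean analysis chosen in any way from $Z$. Then draw a uniformly random partition into blocks whose sizes differ by at most one. Put $N'=m\lfloor N/m\rfloor$ and $L=\log(2M/\alpha)$.

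(a) Whenever both replays list $F$ among at most $M$ analyses, $|I_F|\le2H$, where the random variable $H$ satisfies

$$\mathbb E[H\mid Z,F]\le\frac{1+\lambda}{(1-\lambda)^2}\Big(\frac L{m\lambda}+\frac{m\lambda}{8N'}\Big).$$

For $\lambda=\sqrt{8N'L}/m<1$, the bound equals $\frac{1+\lambda}{(1-\lambda)^2}\sqrt{L/(2N')}$.

(b) Suppose $m$ divides $N$, $m\le N/2$ and $\lambda\le1/2$. Let $g$ be any mean analysis chosen before the blocks. The deletion with sign $s$ changes the sample mean of $g$ by

$$-\frac{s\lambda m}{N-m}\operatorname{Cov}_{P_N}(g,F)+\zeta,\qquad \mathbb E|\zeta|\le\frac{\sqrt m+m\lambda^2+\lambda m^2/N}{N}.$$

If $\sqrt{NL}\ll m\ll N$, the bound in (a) is asymptotic to $\sqrt{L/(2N)}$. This is the Hoeffding–Bonferroni half-length for $M$ analyses fixed in advance.

Part (b) describes the dataset that the replay sees. For fixed $L$ and the same tuning, $\zeta$ is negligible relative to $N^{-1/2}$. Sample means uncorrelated with the finding thus move by a vanishing fraction of a standard error. A small subsample would redraw them almost independently, along with any choices based on them.

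### 3.4 The minimax cost of replay without lists

Now suppose that a run reveals only one mean analysis. Without stability, runs at other sample sizes may say nothing about the original run. We therefore give the agent $n$ observations and hold out $k=N-n$. The original report is $F=\mathcal A(O_1,\dots,O_n;\Xi)$, where $\Xi$ is the agent's randomness.

A *procedure with budget $B$* sees $Z$ and $F$. It may run the agent on $B$ adaptively chosen datasets of any size and content, and it sees each returned function in full. It outputs an interval $I$. The procedure is *valid* if

$$\Pr(PF\in I)\ge1-\alpha\qquad\text{for every agent and every }P.$$

An agent has *menu size at most $M$* if all its possible outputs lie in some set of $M$ analyses. This set is unknown to the procedure. Let $R(n,k,B,M)$ be the infimum of all $t$ for which some valid procedure has $\Pr(|I|\le t)\ge1-\beta$ for all such agents and all $P$. The procedure may be tuned to $M$, but must stay valid if the bound $M$ is wrong.

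For the lower bound, the sample space is $\mathbb N$ and $\mathcal Q$ contains the indicators of finite sets. The upper bounds hold on any sample space.

**Theorem 2 (minimax length).** Let $\alpha,\beta>0$ with $2\alpha+\beta<1$. Let $1\le k\le n$, $B\ge\max(k,3)$ and $M\ge M_0$. Put $\ell=k\wedge\log B$ and

$$r=\frac1{\sqrt n}+\min\Big\{\frac M{k\wedge\sqrt n},\ \frac1{\sqrt{k\ell}}\Big\}.$$

Then

$$c\,r\ \le\ R(n,k,B,M)\ \le\ C\min\Big\{\frac1{\sqrt k},\ \frac M{k\wedge\sqrt n},\ \sqrt{\frac{\log M}n}+\frac{\log M}{\sqrt{k\ell}}\Big\}\ \le\ C\,r\log M.$$

The lower bound holds even if all agents are deterministic and ignore the order of the observations.

**Corollary 1.** Consider sequences with $n\to\infty$ that satisfy the conditions of Theorem 2.

(a) If $B$ is polynomial in $n$ and $k=o(n/\log n)$, then $R=O(n^{-1/2})$ if and only if $M$ is bounded and $k/\sqrt n$ is bounded away from zero.

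(b) If $M\ge n^{1/4}$, then $R\ge c/\sqrt{k\log B}$.

(c) Let $k\ge\sqrt n$, and let $M\ge n^{1/4}$ be polynomial in $n$. Length $O(n^{-1/2}\log n)$ is attainable if $\log B\ge n/k$, and requires $\log B$ of order at least $n/(k\log^2n)$. If every run lists the agent's menu, two replays attain this length.

The two-replay procedure in (c) remains valid for agents whose lists are false. Disclosure can thus save exponentially many runs even when it cannot be trusted.

The lower bound uses agents that report the first analysis whose sample count falls in a window of width $w$. One agent has a short menu and windows near the truth. The other has a much longer menu and windows shifted by $n\Delta$. Inside a window the two look alike if $w\Delta$ is small. Telling them apart requires finding other analyses on the menu. A replay typically moves the count of an unseen analysis by only $\sqrt k$, so the search takes a number of runs exponential in $w^2/k$.

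These agents are adversarial. They recognize fabricated rows and react to the sample size, so the bound does not contradict results that assume selection stability.

The third upper bound does not need a finite menu.

**Theorem 3 (unknown infinite classes).** Let $\alpha,\beta,n,k,B,\ell$ be as in Theorem 2, let $d\ge1$, and put $V=d\log(4n+1)$. There is a valid procedure with budget $B$ such that

$$\Pr\Big(|I|\le C\sqrt{V/n}+CV/\sqrt{k\ell}\Big)\ge1-\beta$$

for every $P$ and every agent whose outputs lie in some class of $\{0,1\}$-valued analyses of VC dimension at most $d$.

## 4 Conclusion

An agent's own list of attempts can support finite-sample inference, provided the list comes from a replay tilted against the finding. Without such a list, an agent with a large menu can force replay to do little better than data splitting at any feasible budget. Agent workflows should therefore record every analysis tried, in executable form. The factor $\log M$ between the bounds in Theorem 2 remains open. We have also not measured how often current agents retry a finding after a tilted deletion.

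## A Proofs

Symbols introduced inside a proof are local to it.

### A.1 Proof of Theorem 1

Condition on the blocks. Let $\bar\omega_q(c)$ be the expected weight of $q$ when the rule is applied to $(c,Z_{-c})$. It depends on the data only through $Z_{-c}$, and $\sum_q\bar\omega_q(c)\le1$. By (1),

$$\mathbb E[e_q\mid Z]=\frac1{|\mathcal C|}\sum_cW_q(Z_c)\,\bar\omega_q(c).\tag{3}$$

For each fixed $c$, $Z_c$ and $Z_{-c}$ are independent. So $\mathbb E\,e_q\le|\mathcal C|^{-1}\sum_c\mathbb E\,\bar\omega_q(c)$ when $P\in H_q$. Summing over these $q$ and applying Markov's inequality to the sum proves (a).

For (b), apply this argument at level $\alpha/2$, for each sign, to

$$W_f(Z_c)=\prod_j\frac{1+s\lambda f(O_{c_j})}{1+s\lambda Pf}.$$

This statistic has mean one. Its deletion law is the one in Section 2.2, which does not involve $Pf$. Its average $\overline W_f$ is the product in (2) at $\theta=Pf$. Finally, averaging weights over independent draws leaves (3) unchanged. ∎

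### A.2 Proof of Proposition 1

**Lemma 1.** Let $\bar x$ and $v$ be the mean and variance of $\bar f_1,\dots,\bar f_m$ under equal weights. If the product in (2) for sign $s$ is at most $e^L$, with $L\ge0$, then

$$s(\bar x-\theta)\le(1+\lambda)\Big(\frac L{m\lambda}+\frac{\lambda v}{2(1-\lambda)^2}\Big).$$

*Proof.* The function $\varphi(x)=\log(1+s\lambda x)$ is concave on $[0,1]$, with $\varphi''\ge-\lambda^2/(1-\lambda)^2$. Therefore

$$L\ge\sum_j\varphi(\bar f_j)-m\varphi(\theta)\ge\frac{ms\lambda(\bar x-\theta)}{1+s\lambda\bar x}-\frac{m\lambda^2v}{2(1-\lambda)^2}.\qquad∎$$

For part (a), let $H$ be the bound in Lemma 1 for $f=F$. Given $(Z,F)$, each block is a simple random sample of size at least $\lfloor N/m\rfloor$. Hence

$$\mathbb E[v\mid Z,F]\le\frac1m\sum_j\mathbb E[(\bar F_j-P_NF)^2\mid Z,F]\le\frac m{4N'},$$

which gives the claim.

For part (b), the change in the mean is $-\big(\sum_jg(O_{C_j})-mP_Ng\big)/(N-m)$. Given everything except the deletion, the sum has standard deviation at most $\sqrt m/2$ and mean

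$$mP_Ng+\sum_j\frac{s\lambda\operatorname{cov}_j(g,F)}{1+s\lambda\bar F_j},$$

where $\operatorname{cov}_j$ is the covariance within block $j$. Replacing the denominators by one costs at most $m\lambda^2/2$. The average within-block covariance equals $\operatorname{Cov}_{P_N}(g,F)$ minus the between-block covariance. By Cauchy–Schwarz and the preceding bound on $v$, the latter has expected absolute value at most $m/(4N)$. Add the three errors and use $N-m\ge N/2$. ∎

### A.3 Proof of Theorem 2: upper bounds

Put $\delta=\beta/10$. The bound $C/\sqrt k$ is Hoeffding's interval on the holdout. The last inequality of the theorem follows from $\log M\ge1$.

#### The bound involving $\log M$

Write $V=\log M$. If $\ell\le C_1V$ for a large constant $C_1$, the holdout interval already meets this bound. Assume therefore that $k$ and $\log B$ exceed $C_1V$.

*Step 1: the procedure.* Let $m=\lfloor k/2\rfloor$, and let $Z$ consist of the first $n+2m$ observations. Split the $n$ training positions at random into $m$ groups of nearly equal size, and add two holdout positions to each. The resulting blocks have sizes $b_j\ge\max(4,n/m)$. Set

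$$\lambda=\min\Big\{\frac14,\sqrt{\frac{\log B}{2m}},\frac{\sqrt{nV}}m\Big\},\qquad B_1=\Big\lceil\frac{2M}{\delta^2}\Big\rceil,\qquad B_2=\Big\lceil\frac{4M^2e^{m\lambda^2}}{\delta^3}\Big\rceil.$$

Given a deletion $c$, an *inner run* deletes one further uniformly chosen observation from each block. It places the remaining observations in that block's training positions in random order and runs the agent. The replay rule makes $B_2$ independent inner runs and spreads its weight evenly over the distinct outputs.

For each sign, average the weight of $F$ over $B_1$ tilted deletions, and report (2). Theorem 1 gives validity. The number of runs is $2B_1B_2\le64\delta^{-5}M^3\sqrt B$, which is at most $B$ when $C_1$ is large.

*Step 2: the report is not rare under uniform deletions.* Suppose the menu has size at most $M$. Given $Z$ and the blocks, let $\rho(f)$ be the probability that an inner run returns $f$ when $c$ is uniform. This is the original selection probability averaged over permutations of the data within blocks. The law of $Z$ and the value $\rho(f)$ are invariant under these permutations. Thus

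$$\Pr\big(F=f,\ \rho(f)<\delta/M\big)=\mathbb E\big[\rho(f)\mathbf 1\{\rho(f)<\delta/M\}\big]\le\delta/M.$$

So $\rho(F)\ge\delta/M$ except with probability $\delta$.

*Step 3: the second deletion can undo the tilt.* Condition on $Z$, the blocks and $F=f$, with $\rho=\rho(f)\ge\delta/M$. Fix $s$ and write $f_i=f(O_i)$. In a block of size $b$ and mean $\bar f$, give each ordered pair $i\ne i'$ the probability

$$\pi(i,i')=\frac{1+t(f_i-f_{i'})}{b(b-1)},\qquad t=\frac{b-1}b\cdot\frac{s\lambda}{1+s\lambda\bar f}.$$

Here $|t|\le4\lambda/3\le1/3$. This law has three properties:

- The unordered pair is uniform, because $\pi(i,i')+\pi(i',i)$ is constant.
- The marginal probability of $i$ is $(1+s\lambda f_i)/\{b(1+s\lambda\bar f)\}$, which is the tilted law.
- Given $i$, the density of $i'$ relative to the uniform law has variance at most $(t^2/4)/(2/3)^2\le\lambda^2$.

Draw such pairs independently across blocks, as first and second deletions. Let $u(c)$ be the resulting probability that the run returns $f$, given first deletion $c$. By the first two properties, $u(C)$ has mean $\rho$ under the tilted law. Since $u\le1$, we have $u(C)\ge\rho/2$ with probability at least $\rho/2$.

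Let $u_0(c)$ be the same probability for an actual inner run, whose second deletion is uniform. The third property and Cauchy–Schwarz give

$$u(c)^2\le(1+\lambda^2)^m\,u_0(c).$$

So each tilted deletion satisfies $u_0(C)\ge(\delta/2M)^2e^{-m\lambda^2}$ with probability at least $\delta/(2M)$. By the choice of $B_1$ and $B_2$, some inner run returns $F$, except with probability $2e^{-1/\delta}\le2\delta$. In that case $\omega_s\ge1/(MB_1)$.

*Step 4: the length.* A group mean of $F$ has conditional mean $P_nF$ and variance at most $m/(2n)$. Adding two observations changes it by at most $2/b_j$. Hence $\mathbb E\,v\le3m/n$, and $v\le3m/(\delta n)$ except with probability $\delta$.

With probability at least $1-6\delta$, Lemma 1 applies to both signs with $L=\log(2MB_1/\alpha)=O(V)$. It gives

$$|I|=O\Big(\frac V{m\lambda}+\frac{m\lambda}n\Big)=O\Big(\frac V{\sqrt{k\ell}}+\sqrt{\frac Vn}\Big).$$

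#### The bound linear in $M$

Let $J=\lceil M/\delta\rceil$ and $h=\lfloor(k\wedge\sqrt n)/(8J)\rfloor$. We may assume $h\ge1$ and $e^{-k/32}\le\delta$, since otherwise $[0,1]$ meets the bound.

*Step 1: the procedure.* Attach independent uniform variables $U_i$ to the observations, hidden from the agent. For an analysis $f$, put

$$Y_i=\mathbf 1\{U_i\le\tfrac14+\tfrac12f(O_i)\},\qquad T=\sum_{i\le n}Y_i.$$

Then $T$ has the binomial mass function $b_\vartheta$ with success probability $\vartheta=\frac14+\frac12Pf$.

Let $D_0$ be the original dataset. Obtain $D_{t+1}$ from $D_t$ by replacing a uniformly chosen row with $Y=1$ by the next unused holdout row with $Y=0$. Let $A_t$ indicate that $D_t$ exists and that a run on it returns $f$. We use the original run for $t=0$ and fresh runs otherwise. Define

$$e_f(y)=\sum_{j=1}^J2^{-j}A_{jh}\,\frac{b_y(T-jh)}{b_y(T)},\qquad y\in[\tfrac14,\tfrac34].$$

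For the analysis, extend the holdout to an infinite sequence. This can only increase $A_t$. Given $T=x\ge t$, the dataset $D_t$ is an i.i.d. sample conditioned on having count $x-t$. Moreover, $(D_t,D_{t+1},\dots)$ has the law of the whole sequence given $T=x-t$. Consequently

$$\mathbb E\Big[A_t\frac{b_\vartheta(T-t)}{b_\vartheta(T)}\Big]\le\sum_xb_\vartheta(x)\Pr(F=f\mid T=x)=\Pr(F=f).$$

Summing over $f$ shows that $e_F$, evaluated at its true parameter, has mean at most one. So $\inf\{y:e_F(y)<2/\alpha\}$ is a lower confidence bound with error $\alpha/2$. Exchanging zeros and ones gives an upper bound. The procedure uses $2J\le k\le B$ runs.

*Step 2: one repetition suffices.* Let $z=(T-Jh)/n$. For $y\le z$, the ratio $b_y(T-jh)/b_y(T)$ is a product of $jh$ factors, each at least

$$\frac z{1-z}\cdot\frac{1-y}y\ge e^{4(z-y)}.$$

If some $A_{jh}=1$ with $1\le j\le J$, every $y\le z-\log(4/\alpha)/(4h)$ is therefore rejected. If this happens on both sides, the interval has length $O(Jh/n+1/h)=O\big(M/(k\wedge\sqrt n)\big)$.

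*Step 3: a repetition occurs.* We use the argument of Poincaré's recurrence theorem. With the infinite holdout, let

$$a(x)=\Pr(A_0=1,\ A_h=\dots=A_{Jh}=0\mid T=x),$$

and set $a(x)=0$ outside $\{0,\dots,n\}$. The events $\{A_{jh}=1,\ A_{(j+1)h}=\dots=A_{(j+J)h}=0\}$ are disjoint for $0\le j\le J$. Hence $\sum_{j=0}^Ja(x-jh)\le1$ for every $x$, and $a$ sums to at most $h$ over any $(J+1)h$ consecutive integers.

Partition the integers into intervals of that length. On each interval, bound $b_\vartheta$ by its average plus its variation. The function $b_\vartheta$ is unimodal and at most $2/\sqrt n$, so

$$\sum_xb_\vartheta(x)a(x)\le\frac1{J+1}+\frac{4h}{\sqrt n}\le\frac2J.$$

Summing over the menu gives failure probability at most $2\delta$. The actual holdout is independent of $F$. By Hoeffding's inequality it contains at least $k/8\ge Jh$ zeros, except with probability $e^{-k/32}\le\delta$. The two sides together fail with probability at most $6\delta$. ∎

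### A.4 Proof of Theorem 2: lower bound

The bound $c/\sqrt n$ follows from a constant agent and two Bernoulli laws whose $N$-fold products have total variation distance below $1-2\alpha-\beta$. Under either law, a valid interval contains both means with probability greater than $\beta$.

For the other term, put

$$\varepsilon=\frac{1-2\alpha-\beta}8,\qquad\gamma=8\log\frac1\varepsilon,\qquad\kappa=\frac\varepsilon{120\gamma},\qquad M_0=\frac{36\gamma^2}\varepsilon,$$

$$w=\Big\lceil16\gamma\max\Big\{\frac{k\wedge\sqrt n}M,\sqrt{k\ell}\Big\}\Big\rceil,\qquad\Delta=\frac\kappa w,\qquad p=w\lceil M/\gamma\rceil.$$

It suffices to prove $R\ge\Delta$. Define $\eta$ by $e^\eta=(1+2\Delta)/(1-2\Delta)$. These choices give

$$w\ge\sqrt k,\qquad\eta w\le6\kappa,\qquad p\ge16\max(w,\,k\wedge\sqrt n),\qquad\frac\gamma4\le\frac{(M-1)w}p\le\gamma.\tag{4}$$

We construct two random agent–population pairs, called worlds 0 and 1.

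*Step 1: the populations.* The integers $J\ge M$ and $G'>G$ will be chosen below and are the same in both worlds. Identify $\{0,1\}^J\times\{1,\dots,G'\}$ with $\{1,\dots,2^JG'\}$ through a uniformly random bijection. Each row thus has $J$ hidden bits and a hidden tag, and the procedure sees only its integer label. Hiding a population in this way is in the spirit of Hardt and Ullman (2014).

Call a row *genuine* if its tag is at most $G$. Under $P$, the tag is uniform on $\{1,\dots,G\}$, and the bits are independent of it and of each other. Each bit has mean $\frac12$ in world 0 and $\frac12-\Delta$ in world 1.

Let $f_j$ return bit $j$, which we call column $j$, and let it vanish outside the label set. Let $f_0\equiv0$.

*Step 2: the agents.* Each column independently receives a set of *windows* $[t,t+w)$ with starts $t\in\mathcal T$. If $k\le\sqrt n$, take $\mathcal T=\{-w,\dots,n\}$. Otherwise take $p$ consecutive integers centered as closely as possible at $n/2$.

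- In world 0, each column $j\le M-1$ draws a uniform residue modulo $p$. Its starts are all elements of $\mathcal T$ with that residue. The other columns have no windows.
- In world 1, each column has the single start $t\in\mathcal T$ with probability $ae^{\eta t}$, and no window with the remaining probability. We choose $a$ below.

Given exactly $n$ distinct genuine rows, the agent reports $f_j$ for the first column whose count lies in one of its windows. In every other case it reports $f_0$. Once the bijection and windows are fixed, the agent is deterministic and symmetric. In world 0 its menu has size at most $M$.

*Step 3: columns close to a window look the same in both worlds.* Let $X$ be a column's count on the first $n$ observations. Call the column *near* if it has a start $t$ with $-w\le X-t<2w$. This start is unique by (4). The column's *record* consists of $t$ and its $N$ sample bits.

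Fix $t\in\mathcal T$ and a string of $n$ training bits with count $x$. The probability that a column has this start and these bits is

$$2^{-n}/p\quad\text{in world 0 (for }j\le M-1),\qquad2^{-n}a'e^{-\eta(x-t)}\quad\text{in world 1},\tag{5}$$

where $a'=a(1+2\Delta)^n$.

Conditional on being near, the two laws of the start and training bits therefore have likelihood ratio within $e^{\pm3\eta w}$. Their total variation distance is at most $18\kappa$. By Pinsker's inequality, the independent holdout bits add at most $\sqrt{2k}\,\Delta\le2\kappa$. So the two laws of a record are within $20\kappa$.

Let $q_0$ and $q_1$ be the probabilities of being near for the columns in (5). Then $0<q_0\le3w/p\le3\gamma/M$, and $q_1$ is a positive multiple of $a$. Choose $a$ so that

$$Jq_1=(M-1)q_0\le3\gamma,$$

with $J$ large enough that $\sum_{t\in\mathcal T}ae^{\eta t}\le1$. By (5), $q_1\ge a'pe^{-2\eta w}q_0$. Together with (4), this gives

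$$Ja'w\le2\gamma.\tag{6}$$

The numbers of near columns are binomial with equal means. Le Cam's inequality bounds the total variation distance between $\operatorname{Bin}(u,q)$ and $\operatorname{Poisson}(uq)$ by $uq^2$. So the two numbers are within $18\gamma^2/M$ in total variation. Given their number, the records are i.i.d. The sequences of records, in column order, are thus within

$$18\gamma^2/M+60\gamma\kappa\le\varepsilon\tag{7}$$

in total variation.

*Step 4: an ideal experiment.* Draw the $N$ sample tags without replacement. Answer a query consisting of $n$ distinct sample rows by the agent's rule, restricted to the near columns and their recorded windows. Answer every other query with $f_0$. The restriction does not alter the original report.

Suppose there are $u$ records. The corresponding $u$ functions form a uniformly random balanced map from the labels to $\{0,1\}^u$. The sample labels are uniformly random distinct labels with the recorded bit patterns. Both statements hold conditional on all other sample bits and windows. Two facts follow:

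- The procedure's view is generated from the records in the same way in both worlds. By (7), the two ideal laws of $(F,I)$ are within $\varepsilon$.
- Given which columns are near, the queries are independent of the sample bits and windows of the other columns.

*Step 5: the real and ideal experiments rarely differ.* Couple them until their first disagreement, and bound its probability along the ideal queries.

The real sample has a repeated tag with probability at most $N^2/G$. Given all $J$ functions and the sample, a label outside the sample is genuine with probability at most $G/(G'-N)$. Ideal answers reveal nothing further about this event. Only queries with $n$ rows matter, so at most $Bn$ such labels are tried. Choose $G$ and then $G'$ so that

$$N^2/G+BnG/(G'-N)\le\varepsilon.$$

It remains to consider a query given by an $n$-subset $S$ of the sample. A column's count $X^S$ on $S$ satisfies $|X^S-X|\le k$. A near column cannot reach a second window: either it has only one, or $k\le\sqrt n$ and $p\ge2w+k$.

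A disagreement therefore requires a column that is not near but has $X^S$ in a window. This forces $|X^S-X|>w$, which is impossible if $w\ge k$. Suppose $w<k$. Then $\ell=\log B$ and $w^2\ge256\gamma^2k\log B$.

Fix $S$. Given a column's bits, $X^S$ lies in a window with probability at most $w/p$ in world 0, and at most $wae^{\eta X^S}$ in world 1. Multiplying the world 1 law of the bits by $e^{\eta X^S}/(1+2\Delta)^n$ makes the bits in $S$ fair and leaves the others unchanged.

Under this tilted law, and also in world 0, $X^S-X$ is a signed sum of at most $2k$ independent bits. Its mean is at most $k\Delta\le w/2$ in absolute value. By Hoeffding's inequality, $|X^S-X|>w$ has probability at most

$$2e^{-w^2/(4k)}\le2B^{-64\gamma^2}.$$

So a column causes a disagreement with probability at most $2B^{-64\gamma^2}$ times $w/p$ in world 0, or times $wa'$ in world 1. Conditioning on the column not being near at most doubles this bound. Step 4 lets us apply it to each adaptive query. Summing over columns and queries with (4) and (6) gives

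$$8\gamma B^{1-64\gamma^2}\le\varepsilon.$$

In each world, the real and ideal experiments thus differ with probability at most $2\varepsilon$. The two real laws of $(F,I)$ are within $5\varepsilon$.

*Step 6: conclusion.* In world 0, all integers in $(X-w,X]$ belong to $\mathcal T$ with probability at least $1/2$. This is immediate if $k\le\sqrt n$, and otherwise follows from (4) and Chebyshev's inequality. Each of the first $M-1$ columns therefore lands in a window with probability at least $w/(2p)$. Allowing for repeated tags,

$$\Pr\nolimits_0(F=f_0)\le e^{-\gamma/8}+\varepsilon=2\varepsilon.$$

Validity in world 0 gives $\Pr_0(F\ne f_0,\ \frac12\notin I)\le\alpha$. Validity in world 1 and Step 5 give $\Pr_0(F\ne f_0,\ \frac12-\Delta\notin I)\le\alpha+5\varepsilon$. Hence

$$\Pr\nolimits_0(|I|\ge\Delta)\ge1-2\alpha-7\varepsilon>\beta.$$

This probability averages over agent–population pairs with menu size at most $M$. So it exceeds $\beta$ for at least one such pair, and $R\ge\Delta$. ∎

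### A.5 Proof of Corollary 1

In (a), $k\ell=o(n)$. The lower bound then shows that $R=O(n^{-1/2})$ requires $M/(k\wedge\sqrt n)=O(n^{-1/2})$, and the second upper bound shows that this suffices.

In (b), $k\wedge\sqrt n\le n^{1/4}\sqrt k$, so the minimum in $r$ equals $1/\sqrt{k\ell}$.

The first two claims in (c) follow from the third upper bound and from (b). For the last claim, apply Proposition 1(a) and Markov's inequality with $m=k$ and $\lambda=\frac14\wedge(\sqrt{n\log M}/k)$. The length is $O(\sqrt{(\log M)/n}+(\log M)/k)$. ∎

### A.6 Proof of Theorem 3

We modify the first procedure of Section A.3. Take $M=e^V$ and $m=\lfloor k/3\rfloor$, and reserve $m$ observations outside $Z$. As before, we may assume $\ell>C_1V$. The replay rule now keeps one representative for each distinct vector of output values on $Z_{-c}$, and weights the representatives equally.

*Validity.* Fix a sign. Let $C^1,\dots,C^{B_1}$ be the deletions tilted by $F$, with resulting weights $\omega^i$. Define

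$$e_{i,g}(\theta)=\frac{\omega^i(g)}{B_1}\prod_j\frac{1+s\lambda\bar F_j}{1+s\lambda\theta}\cdot\frac{1+s\lambda g(O_{C^i_j})}{1+s\lambda F(O_{C^i_j})}.$$

When we average over $C^i$, the factors involving $F$ convert the tilted law into the uniform law. The calculation in (3) therefore gives $\mathbb E\sum_{i,g}e_{i,g}(Pg)\le1$.

Choose the first pair $(i,g)$ for which the representative $g$ agrees with $F$ on $Z_{-C^i}$. If there is none, use the trivial bound on this side. Otherwise, $e_{i,g}(\theta)<4/\alpha$ defines a one-sided bound for $Pg$. Widen it by the binomial upper confidence bound for $P(g\ne F)$ with error $\alpha/4$, computed on the reserved observations. These are independent of $(g,F)$, and $|Pg-PF|\le P(g\ne F)$. The two sides together have error at most $\alpha$ for every agent.

*Length.* By Sauer's lemma, a class of VC dimension $d$ has at most $M$ patterns on any $4n$ or fewer points. Agreement on $Z$ divides the class into at most $M$ cells, and this partition is invariant under permutations of $Z$. Steps 2 and 3 for the first procedure of Section A.3 apply to the cell of $F$. They show that a pair $(i,g)$ exists for both signs, with $\omega^i(g)\ge1/M$, except with probability $5\delta$.

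Each index is deleted with probability at most $1/3$. So a fixed set of $u$ indices lies inside a deletion with probability at most $3^{-u}$. A union bound over patterns and deletions shows that, except with probability $\delta$, each chosen $g$ differs from $F$ on only $O(V)$ points of $Z$. Each such point changes $\log e_{i,g}$ by at most a constant. Step 4 for that procedure thus applies with $L=O(V)$, and fails with probability at most $\delta$.

It remains to bound the widening. For a class of sets with growth function $\Pi$ and a sample of size $u$, Vapnik's inequality (Anthony and Shawe-Taylor, 1993) states that

$$\Pr\Big(\sup_E\frac{P(E)-P_u(E)}{\sqrt{P(E)}}>t\Big)\le4\,\Pi(2u)\,e^{-ut^2/4}.$$

Apply it on $Z$ to the disagreement sets of pairs in the class, for which $\Pi(2u)\le M^2$. Except with probability $\delta$, both chosen functions have $P(g\ne F)=O(V/n)$. By Markov's inequality, each then has $O(V)$ disagreements on the reserved observations, except with total probability $2\delta$. The widening is therefore $O(V/k)=O(V/\sqrt{k\ell})$. The failure probabilities sum to $10\delta=\beta$. ∎
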